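# Stability of 3D MHD Couette flow: threshold 5/6 for every rational field direction, and 1 for every direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Couette flow on $\mathbb T\times\mathbb R\times\mathbb T$ in a uniform magnetic field $\alpha(\sigma,0,1)$, with viscosity and resistivity both equal to $\nu$. For every rational $\sigma$ and every $\alpha\ne0$, we prove stability under arbitrary Sobolev perturbations of size $\nu^{5/6}$. The best known size for general perturbations was $\nu$, and it required a strong field. We also prove stability at size $\nu$ for every real $\sigma$, which answers a question of Liss and of Wang, Xu and Zhang. For almost every $\sigma$, any exponent larger than $4/5$ suffices.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\partial_\sigma=\sigma\partial_x+\partial_z$. Perturbations of the velocity $(y,0,0)$ and the magnetic field $\alpha(\sigma,0,1)$ satisfy

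$$
\begin{aligned}
&\partial_tu+y\partial_xu+u^2e_1-\alpha\partial_\sigma b+u\cdot\nabla u-b\cdot\nabla b+\nabla p=\nu\Delta u,\\
&\partial_tb+y\partial_xb-b^2e_1-\alpha\partial_\sigma u+u\cdot\nabla b-b\cdot\nabla u=\nu\Delta b,\qquad \nabla\cdot u=\nabla\cdot b=0 .
\end{aligned}\tag{1.1}
$$

Superscripts on vectors denote components. The threshold problem asks for the smallest $\gamma$ such that data of Sobolev size $\ll\nu^\gamma$ are stable.

### Previous results

* Liss [L] proved $\gamma\le1$ under the Diophantine condition
$$|\sigma k+l|\ge c|k|^{-d}\qquad(k,l\in\mathbb Z,\ k\ne0),\tag{1.2}$$
for large $\alpha$ and data in $H^{13+3d}$. For arbitrary $\sigma$ he obtained $\gamma\le4/3$. Rao, Zhang and Zi [RZZ] extended these results to unequal diffusivities.
* Wang, Xu and Zhang [WXZ] proved $\gamma\le1$ for $\sigma=q/p\in\mathbb Q$, $|\alpha|>8p$, and data in $H^{N+2}$ with $N>9/2$. Both [L] and [WXZ] leave open whether $4/3$ can be improved for non-Diophantine irrational $\sigma$.
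* Knobel [K] obtained $\gamma=5/6$ for $\sigma=0$, $\alpha\neq0$, and $H^9$ data with zero $x$-average. He also showed that $5/6$ is optimal for his energy functional.

### New results

Let $W=(U,B)(t,x,y,z)=(u,b)(t,x+ty,y,z)$. Write $W^j=(U^j,B^j)$ and $W^\perp=(W^2,W^3)$. Let $W_0$ be the $x$-average of $W$, and $W_{\ne}=W-W_0$.

**Theorem 1.** *Let $\alpha\ne0$ and $N>7/2$. Assume one of the following:*

* **(a)** *$\sigma$ is rational and $\gamma=5/6$;*
* **(b)** *$\sigma$ is any irrational number and $\gamma=1$;*
* **(c)** *$\sigma$ satisfies (1.2) for some $c>0$ and $d\ge1$, and $\gamma=1-\frac1{3d+2}$.*

*There are $\epsilon_0,C>0$, independent of $\nu\in(0,1]$, with the following property. If the data are divergence free and*
$$\epsilon:=\|(u_{in},b_{in})\|_{H^{N+2}}\le\epsilon_0\nu^\gamma,$$
*then the solution of (1.1) is global and $\|W(t)\|_{H^N}\to0$ as $t\to\infty$. With $\lambda=\max\{1,(\epsilon/(\epsilon_0\nu))^{1/3}\}$, for all $t\ge0$,*

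$$\|W^1_{\ne}(t)\|_{H^N}\le C\nu^{-1/3}\epsilon\, e^{-\nu^{1/3}t},\tag{1.3}$$

$$\|W^\perp_{\ne}(t)\|_{H^N}\le C(1+\epsilon/\nu)\,\epsilon\, e^{-\nu^{1/3}t},\tag{1.4}$$

$$\|\langle\lambda^{-1}\partial_y,\partial_z\rangle^NW_0(t)\|_{L^2}\le C\epsilon .\tag{1.5}$$

*In case (a), $\|U_{\ne}\|_{H^N}+\langle t\rangle\|U^2_{\ne}\|_{H^{N-1}}$ also obeys the bound (1.4).*

Part (a) lowers the exponent of [WXZ] from $1$ to $5/6$. It also removes the condition $|\alpha|>8p$ and needs one derivative less. Compared with [K], it covers all rational directions and removes the restriction on the $x$-average.

Part (b) answers the open question above. Part (c) gives $\gamma<1$ for every irrational $\sigma$ that is not a Liouville number. It gives $\gamma=4/5$ for quadratic irrationals, and every $\gamma>4/5$ for almost every $\sigma$.

In all cases the estimates imply $\|W(t)\|_{H^s}\lesssim\epsilon_0$ for $s\le\min(N,12)$. If $\epsilon\le\epsilon_0\nu$, then $\lambda=1$ and $\|W_0\|_{H^N}\lesssim\epsilon$, as in [WXZ]. For larger data that bound is false, and the scale $\lambda$ in (1.5) is sharp.

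**Proposition 2.** *There is a divergence-free pair $(u_*,b_*)\in C_c^\infty$ with the following property. If $\epsilon/\nu$ is large enough, the solution with data $\epsilon(u_*,b_*)$ satisfies $\sup_t\|W_0(t)\|_{H^s}\gtrsim_s\epsilon(\epsilon/\nu)^{s/3}$ for every $s\ge1$.*

We do not claim that the exponents in Theorem 1 are optimal. We also do not track the additional horizontal derivatives and finer damping rates found in [L, WXZ, K].

### Method

Up to time $\nu^{-1/2}$ we use Duhamel's formula one frequency at a time, taking time norms before frequency norms as in [CL]. This reduces the problem to an estimate for a single triad of frequencies. After that time $W_{\ne}$ is extremely small, but $W_0$ may be much larger than $\nu$. We control $W_0$ by an averaging argument in the style of [S], in a norm adapted to the phase mixing of Alfvén waves [HP].

Several ideas are borrowed. The suppression of lift-up by oscillation is from [L]. The splitting according to whether $\sigma k+l$ vanishes is from [WXZ]. The relative weight $\nu^{1/6}$ on the resonant velocity appears in [K]. The corrected energy in Lemma 3 is of the type used in [D], and the multiplier in §5.2 is modelled on one in [BGM].

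### Conventions

Implicit constants depend only on $\alpha,\sigma,N,d$. We set
$$T=\nu^{-1/3},\qquad t_*=T^{3/2}.$$
Note that $\gamma\ge4/5$ in all cases. We use the standard local theory: there is a unique maximal solution $W\in C_tH^{N+2}\cap L^2_{loc}H^{N+3}$, and it continues as long as its $H^N$ norm stays bounded.

## 2. The linear flow

We omit hats on Fourier transforms. Integrals over $\xi=(k,\eta,l)$ include sums over $k$ and $l$. Put
$$\zeta=(k,\eta-kt,l),\quad r=|\zeta|,\quad\kappa=|(k,l)|,\quad a=\alpha(\sigma k+l).$$
Then $\zeta\cdot U=\zeta\cdot B=0$ and
$$\partial_tW=\mathcal AW-\nu r^2W+F.$$
Here $F$ is the quadratic term, including the orthogonal projection $\mathbb P$ onto $\zeta^\perp$. The system $\dot W=\mathcal AW$ is

$$\dot U=iaB-U^2e_1+\frac{2k\zeta}{r^2}U^2,\qquad\dot B=iaU+B^2e_1.\tag{2.1}$$

Let $\Phi(t,\tau)$ be its propagator on divergence-free vectors.

If $\kappa=0$, then $W^2=0$ (for $\eta\ne0$) and $\Phi$ is the identity. If $\kappa\ne0$, set
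$$\theta=|k|/\kappa,\quad R=r/\kappa,\quad\beta=\dot R/R,\quad P=RW^2,\quad\Theta=(lW^1-kW^3)/\kappa .$$
The pairs $P,\Theta\in\mathbb C^2$ are the coordinates of $(U,B)$ in the orthonormal basis
$$e_P=(-k\zeta_2,\kappa^2,-l\zeta_2)/(\kappa r),\qquad e_\Theta=(l,0,-k)/\kappa$$
of $\zeta^\perp$. For $k\ne0$ and $t_c=\eta/k$, we have

$$R=\langle\theta(t-t_c)\rangle,\qquad\int_{\mathbb R}R^{-2}dt=\pi/\theta,\qquad\langle t\rangle\lesssim\langle\xi\rangle R.\tag{2.2}$$

Let $a_0=|\alpha|/p$ if $\sigma=q/p$ with $p\ge1$, and let $a_0=|\alpha|$ if $\sigma$ is irrational. We call $\xi$

* *zero* if $k=0$;
* *nonresonant* if $k\ne0$ and $|a|\ge a_0$;
* *resonant* if $k\ne0$ and $|a|<a_0$.

Resonant frequencies have $|l|\lesssim|k|$, so $\theta\sim1$. For rational $\sigma$ they have $a=0$.

**Lemma 3.** *Let $W$ be a divergence-free solution of (2.1), and let $0\le\tau\le t$.*

*(i) If $\xi$ is zero or nonresonant, then $|W(t)|\lesssim|W(\tau)|$. If moreover $\kappa\ne0$, then $|P(t)|\lesssim|P(\tau)|$.*

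*(ii) If $\xi$ is resonant and $|W(\tau)|=1$, then $|W(t)|\lesssim\exp\int_\tau^t|\beta|$ and $|W^\perp(t)|\lesssim\langle\xi\rangle$. If also $a\ne0$, then*
$$|W(t)|\lesssim\min(\langle t-\tau\rangle,1+|a|^{-1}),\qquad|W^2(t)|\lesssim1+\langle t-\tau\rangle R(t)^{-2}.\tag{2.3}$$

*(iii) If $k\ne0$ and $a=0$, then $B(t)=B(\tau)+(t-\tau)B^2(\tau)e_1$, and*
$$|U^2(t)|\le\frac{R(\tau)}{R(t)^2}|U(\tau)|,\qquad|U(t)|\lesssim\min(\langle t-\tau\rangle,\langle\xi\rangle)|U(\tau)|.$$

*Proof.* We may assume $\kappa\ne0$. From (2.1),
$$\dot P_1=iaP_2-\beta P_1,\qquad\dot P_2=iaP_1+\beta P_2,$$
and hence
$$|P(t)|\le|P(\tau)|\exp\int_\tau^t|\beta|.\tag{2.4}$$

For $a\ne0$, put $R_a=\max(1,2/|a|)$ and $\mathcal E=|P|^2-\frac{2\beta}a\operatorname{Im}(P_1\bar P_2)$. Then $\dot{\mathcal E}=-\frac{2\dot\beta}a\operatorname{Im}(P_1\bar P_2)$. On an interval where $R\ge R_a$, we have $|\beta|\le1/R\le|a|/2$, so $\mathcal E\sim|P|^2$. Since $\beta$ has at most three intervals of monotonicity, $\int|\dot\beta|\le3|a|$ there. Therefore

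$$|P|\text{ changes by at most a bounded factor on any interval where }R\ge R_a.\tag{2.5}$$

(i) Here $R_a\lesssim1$, so (2.4) and (2.5) bound $P$. By (2.1), $\tilde\Theta_1=\Theta_1+\frac l{ia\kappa}B^2$ satisfies $\partial_t\tilde\Theta_1=ia\Theta_2$ and $\partial_t\Theta_2=ia\tilde\Theta_1$. Thus $|\tilde\Theta_1|^2+|\Theta_2|^2$ is conserved, which bounds $\Theta$.

(ii) Since $\theta\sim1$, incompressibility gives $|W|\lesssim|P|+|W^3|$. The third components of (2.1) give $|W^3(t)|\le1+\int_\tau^tR^{-2}|W^2|$. Hence

$$|W^3(t)|\lesssim1+\sup_{[\tau,t]}|W^2|,\qquad|W(t)|\lesssim1+\sup_{[\tau,t]}|P|.\tag{2.6}$$

By (2.4), $R^2|W^2|$ is nonincreasing before $t_c$, and $|W^2|$ is nonincreasing after $t_c$. If $\tau\le t_c$, then $R(\tau)\le R(0)\le|\xi|$. This proves the first two bounds.

Now let $a\ne0$. If $\tau$ and $t$ lie on the same side of $t_c$, then (2.3) follows from (2.4)–(2.6) and $|R(t)-R(\tau)|\le t-\tau$.

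Suppose $\tau<t_c<t$, and let $R_1=\min(R(\tau),R_a)$. By (2.4) and (2.5), $|W^2|\lesssim R_1R^{-2}$ on the part of $[\tau,t_c]$ where $R\le R_1$. Since $\dot B^2=iaU^2$ and $|a|R_1\lesssim1$, we get $|U^2(t_c)|\lesssim R_1$ and $|B^2(t_c)|\lesssim1$.

After $t_c$, the function $R$ increases and $\partial_t(R^2U^2)=iaR^2B^2$. So
$$|U^2(t)|\le CR_1R(t)^{-2}+|a|\int_{t_c}^t|B^2|,\qquad|B^2(t)|\le C+a^2(t-t_c)\int_{t_c}^t|B^2|.$$
As long as $R\le R_a$, we have $|a|(t-t_c)\lesssim1$. Gronwall's inequality then gives $|W^2|\lesssim1+R_1R^{-2}$.

Once $R\ge R_a$, monotonicity gives $|W^2|\lesssim1$, and (2.5) gives $|P|\lesssim R_a$. In both ranges $|P(t)|\lesssim R_1+\min(R(t),R_a)$. Since $R(t),R(\tau)\le\langle t-\tau\rangle$, (2.3) follows from (2.6).

(iii) The equations decouple and $R^2U^2$ is constant. Apply (2.6) to $(U,0)$. ∎

## 3. Time norms at a fixed frequency

Fix $t_1\le t_*$ in the interval of existence. In §§3–4, time norms are taken on $[0,t_1]$. Let $w=e^{2t/T}$ if $k\ne0$, and $w=1$ if $k=0$. Put
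$$E(t,\tau)=\exp\Big(-\frac\nu2\int_\tau^tr^2\Big),\qquad S=\max(1,T\langle k\rangle^{-2/3})\le T.$$
Direct integration gives

$$\int_\tau^tr^2\ge k^2(t-\tau)+\frac{k^2(t-\tau)^3}{12},\qquad\int_\tau^tr^2\ge\frac{(t-\tau)r(\tau)^2}4.\tag{3.1}$$

In particular,

$$E(t,\tau)\frac{w(t)}{w(\tau)}\langle t-\tau\rangle^j\lesssim S^j\qquad(k\ne0,\ j=0,1).\tag{3.2}$$

With the measure $\mathbf F=W_{in}\delta_0+F\,dt$, Duhamel's formula reads

$$W(t)=\int_{[0,t]}E(t,\tau)^2\,\Phi(t,\tau)\,d\mathbf F(\tau).\tag{3.3}$$

For a function $\phi(t)$ attached to the frequency $\xi$, let $[\phi]$ be the infimum of the total masses of positive measures $\mu$ such that
$$w(t)|\phi(t)|\le\int_{[0,t]}E(t,\tau)\,d\mu(\tau)\qquad(0\le t\le t_1).$$
Also set $\|\phi\|_*=\|w\phi\|_{L^1}$ if $k\ne0$, and $\|\phi\|_*=T\|\phi\|_{L^\infty}$ if $k=0$.

We have $\int_\tau^\infty\nu r^2E\,dt\le2$. For $k\ne0$, (3.1) gives $\int_\tau^\infty E\,dt\lesssim\min(T|k|^{-2/3},T^3k^{-2})$. The Minkowski and Cauchy–Schwarz inequalities yield

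$$\|w\phi\|_{L^\infty}+T^{-3/2}\|wr\phi\|_{L^2}+S^{-1}\|\phi\|_*\lesssim[\phi],\tag{3.4}$$

and, for $k\ne0$,

$$\|w\phi\|_{L^2}\lesssim S^{1/2}[\phi],\quad\|k\phi\|_*\lesssim T^{3/2}S^{-1/2}[\phi],\quad\|r\phi\|_*\lesssim T^2|k|^{-1/3}[\phi].\tag{3.5}$$

**Triads.** Consider $\xi''=\xi+\xi'$ with $|\xi'|\le|\xi|$, and put $L=\langle\xi'\rangle$. Primes indicate the frequency at which a quantity is evaluated. Write
$$I(f)=\int_0^{t_1}w''|f|\,dt.$$

**Lemma 4.** *Let $\phi$ and $\psi$ be attached to $\xi$ and $\xi'$ respectively. If $(k,k')\ne(0,0)$, then*
$$
\begin{aligned}
I(\phi\psi)&\lesssim\|\phi\|_*[\psi],&I(\langle k\rangle\phi\psi)&\lesssim T^{3/2}S^{-1/2}[\phi][\psi],\\
I(r'\phi\psi)&\lesssim LT\|\phi\|_*[\psi],&I(r\phi\psi)&\lesssim T^2\langle k\rangle^{-1/3}[\phi][\psi].
\end{aligned}
$$
*If $k=k'=0$, then $I(\phi\psi)\lesssim T^{3/2}[\phi][\psi]$ and $I(r\phi\psi)\lesssim T^{9/4}[\phi][\psi]$.*

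*Proof.* If $k\ne0$, then $w''\le w$. Use (3.5) together with $|\psi|\le[\psi]$ and $r'|\psi|\lesssim LT[\psi]$. The last bound holds because $r'\le L$ if $k'=0$, and $r'/w'\lesssim L\langle t\rangle e^{-2t/T}$ otherwise.

If $k=0\ne k'$, then $S=T$ and $w''=w'$. For the bound containing $r$, use Cauchy–Schwarz with the $L^2$ bounds in (3.4) and (3.5). For the other three, put $\phi$ in $L^\infty$.

If $k=k'=0$, use (3.4) and $t_1\le T^{3/2}$. ∎

**The nonlinearity.** Up to a constant, $F(\xi'')$ is obtained by integrating four terms $\mathbb Pn$ over $\{|\xi'|\le|\xi|\}$. They are

$$
\begin{aligned}
&\text{velocity equation:}&n&=\pm i\{(v'\cdot\zeta)v+(v\cdot\zeta')v'\},&(v,v')&=(U,U'),\ (B,B');\\
&\text{magnetic equation:}&n&=\pm i\{(v'\cdot\zeta)v-(v\cdot\zeta')v'\},&(v,v')&=(U,B'),\ (B,U').
\end{aligned}\tag{3.6}
$$

By incompressibility, both $\zeta$ and $\zeta'$ may be replaced here by $\zeta''$. Expanding the scalar products gives $|n|\lesssim n_1+n_2+n_3+n_4$, where
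$$n_1=L\langle k\rangle|v||v'|,\quad n_2=r|v||v'^2|,\quad n_3=|l||v||v'^3|,\quad n_4=r'|v^2||v'|.$$

## 4. The time interval $[0,t_*]$

For a vector-valued measure $f=(f_U,f_B)$ on $[0,t_1]$ attached to $\xi$, let $g(f)=\int w\,d|f|$. For irrational $\sigma$, define $\|f\|_\xi=g(f)$.

For rational $\sigma$, put
$$\Lambda=\min(S,\langle\xi\rangle),\qquad M=(S\Lambda)^{1/2},\qquad\rho=\min(S,1/\theta)^{1/2},$$
with $\rho=T^{1/2}$ if $k=0$. Thus $\rho\le S^{1/2}\le M\le S$ and $\Lambda\le M$. Define

$$
\|f\|_\xi=\frac{g(f)}M+\begin{cases}S^{-1/2}g(f_U)+g(f_B^2),&\xi\text{ resonant},\\ \rho M^{-1}g(Rf^2),&\xi\text{ nonresonant},\\ \Lambda^{-1/2}g(f^2)+\langle\xi\rangle^{-2}g(f),&\xi\text{ zero}.\end{cases}\tag{4.1}
$$

In all cases let $h(\xi)=\|\mathbf F(\xi)\|_\xi$. The initial datum contributes at most $C|W_{in}(\xi)|$ to $h(\xi)$.

**Proposition 5.** *Each term in (3.6) satisfies*
$$\|\mathbb Pn\,dt\|_{\xi''}\lesssim T^{3\gamma}L^4h(\xi)h(\xi').$$

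In the proof we normalize $h(\xi)=h(\xi')=1$.

### 4.1. Proof for irrational $\sigma$

Let $\Gamma=\min(S,1+|a|^{-1})$ for $k\ne0$, and $\Gamma=1$ for $k=0$. Lemma 3, together with (2.2), (3.2) and (3.3), gives
$$[W]\lesssim\Gamma,\qquad[W^\perp]\lesssim\langle\xi\rangle,\qquad\|W^2\|_*\lesssim T.\tag{4.2}$$

Let $G=\sup_\xi\Gamma\langle k\rangle^{-1/3}$. Then $G\lesssim T^{3\gamma-2}$. In case (b) this is just $\Gamma\le T$. In case (c), for $k\neq 0$,
$$\Gamma|k|^{-1/3}\lesssim\min(|k|^{d-1/3},1+T/|k|)\lesssim T^{1-3/(3d+2)}.$$

If $(k,k')\ne(0,0)$, Lemma 4 gives
$$I(n_1)+I(n_4)\lesssim LT^2\Gamma',\qquad I(n_2)+I(n_3)\lesssim LT^2\langle k\rangle^{-1/3}\Gamma .$$
So $I(n)\lesssim L^2T^2G\lesssim L^2T^{3\gamma}$.

If $k=k'=0$, then $|n|\lesssim r|v||v'|$, so $I(n)\lesssim T^{9/4}\le T^{3\gamma}$. ∎

### 4.2. Proof for rational $\sigma$

Here $T^{3\gamma}=T^{5/2}$. The definitions imply

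$$S\lesssim LS'',\quad\Lambda\lesssim L\Lambda'',\quad M\lesssim LM'',\quad\langle\xi\rangle\lesssim L\langle\xi''\rangle,\quad\rho''\lesssim L^{1/2}\rho\ \ (k''\ne0).\tag{4.3}$$

The last inequality is trivial for $k=0$. For $k\ne0$ it follows from $S''\lesssim LS$ and $1/\theta''\lesssim L/\theta$.

**Bounds on the factors.** Lemma 3, (3.2) and (3.3) give

$$
\begin{array}{ll}
\text{resonant velocity:}&[U]+\|U^2\|_*\lesssim S^{1/2}\Lambda,\quad[U/\langle t\rangle]\lesssim S^{1/2};\\
\text{resonant magnetic field:}&[B]\lesssim S,\quad[B^2]\lesssim1,\quad[B^3]\lesssim M;\\
\text{nonresonant:}&[W]\lesssim M,\quad[W^2]\le[P]\lesssim M/\rho;\\
\text{zero:}&[W]\lesssim\min(M,\langle\xi\rangle^2),\quad[W^2]\lesssim\Lambda^{1/2}=M/\rho .
\end{array}\tag{4.4}
$$

For $\|U^2\|_*$ we used
$$\int_\tau^\infty E^2\frac{w(t)}{w(\tau)}\frac{R(\tau)}{R(t)^2}\,dt\lesssim\min(S,\langle\xi\rangle).$$
The bound by $S$ follows from $R(\tau)\le R(t)+t-\tau$, (2.2) and (3.2). The bound by $\langle\xi\rangle$ follows from $R(\tau)\le|\xi|$ if $\tau\le t_c$, and from $\int_\tau^\infty R^{-2}\lesssim1/R(\tau)$ otherwise.

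For nonresonant $\xi$, we have $\|W^2\|_*\lesssim S[P]$. By Cauchy–Schwarz and (2.2), also $\|W^2\|_*\lesssim\theta^{-1/2}S^{1/2}[P]$. Together these give $\|W^2\|_*\lesssim S^{1/2}\rho[P]$. Hence, for every type of factor,

$$[v]+\|v^2\|_*\lesssim S^{1/2}M,\qquad\text{and }[v]\lesssim S\text{ unless }v\text{ is a resonant velocity}.\tag{4.5}$$

Let $\ell=T$ if $v'$ is a resonant magnetic field, and $\ell=T^{1/2}$ otherwise. By (4.4),

$$[v']\lesssim L\ell,\qquad[v'^\perp]\lesssim LT^{1/2}.\tag{4.6}$$

If $k'=0$, then $[v'^2]\lesssim L$. If $k'\ne0$, then $\|w'v'^2\|_{L^2}\lesssim LT^{1/2}$. For a resonant magnetic field this follows from (3.5). For the other factors, $|v'^2|\le|v'|/R'$ bounds the norm by $C\theta'^{-1/2}[v']$. A resonant velocity has $\theta'\sim1$. A nonresonant factor has $1/\theta'\le L$ and $[v']\lesssim(LT)^{1/2}$.

In Steps 1–5 we assume $(k,k')\ne(0,0)$. Lemma 4 and the preceding bounds give

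$$I(n_1)\lesssim L^2T^{3/2}S^{-1/2}\ell[v],\qquad I(n_2)\lesssim LT^2[v],\qquad I(n_4)\lesssim L^2T\ell\|v^2\|_*.\tag{4.7}$$

For $n_2$ with $k'\neq0$, we used Cauchy–Schwarz and (3.4). If $\xi$ or $\xi''$ is resonant, then $|l|\lesssim L\langle k\rangle$, so $n_3\lesssim n_1$.

**Step 1: the first term of (4.1).** If $\xi$ is not resonant, then $[v]\lesssim M$, so $I(n_3)\lesssim T^2[v][v'^3]\lesssim LT^{5/2}M$. With (4.5) and (4.7), we obtain in all cases

$$I(n)\lesssim L^2T^{5/2}M\lesssim L^3T^{5/2}M''.\tag{4.8}$$

**Step 2: resonant $\xi''$, velocity equation.** We claim that
$$\ell([v]+\|v^2\|_*)\lesssim TS.$$
For $\ell=T^{1/2}$ this follows from (4.5). For $\ell=T$, the pair is $(B,B')$ and $a=a''-a'=0$. So either $\xi$ is resonant, or $\kappa=0$ and $B^2=0$. In both cases the claim follows from (4.4). Therefore
$$I(n_1)+I(n_3)+I(n_4)\lesssim L^2T^{5/2}S^{1/2}.$$

By (4.5) and (4.7), $I(n_2)$ obeys the same bound unless $v$ is a resonant velocity. In that case $v'=U'$ and $a'=0$. If $k'=0$, then $U'^2=0$. Otherwise (2.2) gives $\langle t\rangle|U'^2|\lesssim L|U'|$, so
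$$I(n_2)\lesssim T^2\,[U/\langle t\rangle]\,[\langle t\rangle U'^2]\lesssim L^2T^{5/2}S^{1/2}.$$
Thus $I(n)\lesssim L^3T^{5/2}(S'')^{1/2}$.

**Step 3: resonant $\xi''$, second magnetic component.** Write the magnetic term in (3.6) with $\zeta''$. It is orthogonal to $\zeta''$, so $\mathbb Pn=n$. In its second component, the terms containing $\zeta''_2$ cancel. Since $\kappa''\lesssim L\langle k\rangle$,
$$|n^2|\lesssim L\langle k\rangle(|v^2||v'|+|v||v'^2|).$$

If $v$ is not a resonant velocity and $\ell=T^{1/2}$, then (4.5) and (4.7) give $I(n^2)\lesssim I(n_1)\lesssim L^2T^2S^{1/2}$.

Otherwise $(v,v')=(U,B')$ and $a=a'=0$. Then $[B'^2]\lesssim1$, so
$$I(\langle k\rangle|U||B'^2|)\lesssim T^{3/2}S^{-1/2}S^{3/2}\le T^{5/2}.$$
If $k=0$, then $U^2=0$. If $k\ne0$, then $\|kU^2\|_*\lesssim T^{3/2}$. Indeed, for $S>1$ this follows from (4.4) and $\langle k\rangle S^{3/2}=T^{3/2}$, and for $S=1$ it follows from (3.5). So $I(\langle k\rangle|U^2||B'|)\lesssim LT^{5/2}$.

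In all cases $I(n^2)\lesssim L^2T^{5/2}$.

**Step 4: nonresonant $\xi''$.** We have
$$R''|(\mathbb Pn)^2|=|e_P''\cdot n|\le\theta''|n|+|n^\perp|.$$
Since $\rho''\theta''\le1$, the first term is covered by (4.8). If $\xi$ is resonant, then $\rho''\lesssim L^{1/2}$, and (4.8) covers the second term too.

Suppose $\xi$ is not resonant. Then $[v]\lesssim M$ and $[v^2]\lesssim M/\rho$. Incompressibility gives

$$|l||v^\perp|\lesssim|k||v|+r|v^2|.\tag{4.9}$$

Consequently
$$|n^\perp|\lesssim n_1+n_2+(r+r')|v^2||v'^\perp|.$$
By Lemma 4, (4.5)–(4.7) and $\rho\le S^{1/2}$,
$$I(n^\perp)\lesssim L^2M\big(T^{5/2}S^{-1/2}+T^2+T^{5/2}\rho^{-1}+T^{3/2}S^{1/2}\big)\lesssim L^2T^{5/2}M/\rho .$$
By (4.3), this is $\lesssim L^4T^{5/2}M''/\rho''$.

**Step 5: zero $\xi''$.** For any triad with $k''=0$, we have $(\mathbb Pn)^2=l''(l''n^2-\eta''n^3)/|\xi''|^2$. Writing (3.6) with $\zeta''$, we get

$$|(\mathbb Pn)^2|\lesssim|l''||v^\perp||v'^\perp|,\qquad|n|\lesssim|\xi''|(|v^\perp||v'|+|v||v'^\perp|).\tag{4.10}$$

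In this step $0<|k|=|k'|\le L$. The bounds (4.6) also hold for $v$, with $L$ replaced by $\langle\xi\rangle$ and $\ell$ by $T$. Hence
$$I(n)\lesssim|\xi''|\langle\xi\rangle LT^{5/2}\lesssim L^2T^{5/2}\langle\xi''\rangle^2.$$

Next, (4.9) gives $|l''||v^\perp|\lesssim L|v|+\kappa|P|$. If $\xi$ is resonant, then $|l''|\lesssim L$ and the second term can be omitted. By (4.5) and (4.6),
$$I(L|v||v'^\perp|)\lesssim L^2T^2M.$$
For nonresonant $\xi$, the inequality $|k|\le L$ gives $\min(\kappa,T)\lesssim L\rho^2$. Since $\kappa\le r$, Lemma 4 yields
$$I(\kappa|P||v'^\perp|)\lesssim T\min(\kappa,T)\frac M\rho LT^{1/2}\lesssim L^2T^2M.$$
As $M\le(T\Lambda)^{1/2}$, we conclude that $I((\mathbb Pn)^2)\lesssim L^3T^{5/2}(\Lambda'')^{1/2}$.

**Step 6: $k=k'=0$.** Here $[v']\lesssim L^2$ and $|n|\lesssim r|v||v'|$. So
$$I(n)\lesssim L^2T^{9/4}\min(M,\langle\xi\rangle^2)\lesssim L^4T^{9/4}\min(M'',\langle\xi''\rangle^2).$$
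By (4.9) and (4.10), $|(\mathbb Pn)^2|\lesssim(r|v^2|+L|v|)|v'|$. Therefore
$$I((\mathbb Pn)^2)\lesssim L^2T^{9/4}\Lambda^{1/2}+L^3T^{3/2}M\lesssim L^4T^{9/4}(\Lambda'')^{1/2}.$$
All terms of (4.1) are now bounded. ∎

### 4.3. Closing the estimate

Let $H(t_1)=\|\langle\xi\rangle^{N+2}h\|_{L^2}$. Since $F\in L^1_{loc}H^{N+2}$, Minkowski's inequality shows that $H$ is finite and continuous. Also $H(0)\lesssim\epsilon$.

We have $\langle\xi''\rangle\le2\langle\xi\rangle$, and $\|\langle\xi\rangle^4h\|_{L^1}\lesssim H$ because $N>7/2$. Proposition 5 and Young's inequality give
$$H\lesssim\epsilon+T^{3\gamma}H^2 .$$
Since $T^{3\gamma}\epsilon\le\epsilon_0$, continuity yields $H\lesssim\epsilon$ for small $\epsilon_0$. By (4.2) and (4.4), the solution exists on $[0,t_*]$ and satisfies there

$$\|W_0\|_{H^N}\lesssim\epsilon,\qquad\|W_{\ne}\|_{H^N}\lesssim T\epsilon e^{-2t/T}.\tag{4.11}$$

For irrational $\sigma$, (4.2) also gives (1.4).

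For rational $\sigma$, split (3.3) into the contributions of $W_{in}$ and of $F$. By Lemma 3, the first contributes $O(\epsilon e^{-2t/T})$ to $\|(U_{\ne},B_{\ne}^\perp)\|_{H^N}$. The second obeys (4.4) with $h$ replaced by $\|F\,dt\|_\xi$, whose weighted $L^2$ norm is $O(T^{5/2}\epsilon^2)$. Since (4.4) gives $[U]+[B^\perp]\lesssim T^{1/2}\langle\xi\rangle h$, its contribution is $O(T^3\epsilon^2e^{-2t/T})$.

Finally, $\langle t\rangle|U^2|\lesssim\langle\xi\rangle|U|$ for $k\neq0$, by (2.2). All estimates of Theorem 1 therefore hold on $[0,t_*]$.

## 5. Times $t\ge t_*$

The definition of $\lambda$ and $\gamma\ge4/5$ give

$$\lambda\le T^{1-\gamma}\le T^{1/5},\qquad\lambda^{-3}\epsilon\le\epsilon_0\nu,\qquad\lambda^{7/2}\epsilon\le\epsilon_0\nu^{1/2}.\tag{5.1}$$

For functions of $(y,z)$, let $\|f\|_m=\|m\hat f\|_{L^2}$, with real scalar product $\langle\cdot,\cdot\rangle_m$, where
$$m(\eta,l)=\big(|l|^{2N}+|\eta/\lambda|^{2N}\big)^{1/2}\quad(l\ne0),\qquad m(\eta,0)=\langle\eta\rangle^3\langle\eta/\lambda\rangle^{N-3}.$$
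We have $m\lesssim\langle\eta,l\rangle^N$ and $\langle\eta/\lambda,l\rangle^N\lesssim m\lesssim\lambda^3\langle\eta/\lambda,l\rangle^N$. The Cauchy–Schwarz and Young inequalities give

$$\|\langle\eta/\lambda\rangle^2\hat f\|_{L^1}\lesssim\lambda^{1/2}\|f\|_m,\qquad\|fg\|_m\lesssim\lambda^{7/2}\|f\|_m\|g\|_m.\tag{5.2}$$

Assume that, on an interval $[t_*,t_2]$,

$$\|W_0\|_m\le K\epsilon,\qquad\|W_{\ne}\|_{H^N}\le KT^{-2}\epsilon e^{-t/T}.\tag{5.3}$$

By (4.11) and $t_*/T=T^{1/2}$, these bounds hold strictly at $t_*$ for a large constant $K$. We show that they hold on $[t_*,t_2]$ with a constant independent of $K$, provided $\epsilon_0$ is small in terms of $K$.

### 5.1. The $x$-average

**Removing lift-up.** In this subsection a bar denotes the $z$-average. Let
$$Z^\pm=U_0\pm B_0,\qquad\psi=\partial_z^{-1}B_0^2,\qquad\mathfrak e=U_0^2B_0^3-U_0^3B_0^2=\tfrac12(Z^{-,2}Z^{+,3}-Z^{-,3}Z^{+,2}).$$
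The function $\psi$, normalized by $\bar\psi=0$, is well defined because $\bar B_0^2=0$. Up to terms quadratic in $W_{\ne}$,
$$(\partial_t\mp\alpha\partial_z-\nu\Delta)Z^\pm=-Z^{\mp,2}e_1-\mathbb P(Z^\mp\cdot\nabla Z^\pm),\qquad(\partial_t-\nu\Delta)\psi=\alpha U_0^2+\mathfrak e-\bar{\mathfrak e}.$$
Since $\partial_y\psi=\bar B_0^3-B_0^3$, we have $Z^\mp\cdot\nabla\psi=Z^{\mp,2}\bar B_0^3-\mathfrak e$. Hence $\tilde Z^\pm=Z^\pm+\alpha^{-1}\psi e_1$ satisfies, up to terms of the same kind,
$$(\partial_t\mp\alpha\partial_z-\nu\Delta)\tilde Z^\pm=-\mathbb P(\tilde Z^\mp\cdot\nabla\tilde Z^\pm)+\alpha^{-1}(Z^{\mp,2}\bar B_0^3-\bar{\mathfrak e})e_1.$$

Set $V^\pm(t,y,z)=\tilde Z^\pm(t,y,z\mp\alpha t)$ and $O_\pm=e^{\mp2\alpha t\partial_z}$. Then $V=(V^+,V^-)$ is divergence free, $\|V\|_m\sim\|W_0\|_m$, and

$$\partial_tV-\nu\Delta V=Q_t(V,V)+\mathcal F.\tag{5.4}$$

Here
$$
\begin{aligned}
Q_t(f,g)^\pm={}&-\mathbb P\big((O_\pm f^\mp)\cdot\nabla g^\pm\big)+\frac{e_1}{2\alpha}(O_\pm f^{\mp,2})(\bar g^{+,3}-\bar g^{-,3})\\
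&-\frac{e_1}{2\alpha}\,\overline{(O_+f^{-,2})g^{+,3}-(O_+f^{-,3})g^{+,2}} .
\end{aligned}
$$
The forcing $\mathcal F$ is a bounded Fourier multiplier applied to $\nabla(W_{\ne}\otimes W_{\ne})_0$.

Put $D=\|\nabla V\|_m$ and $\varpi=\|W_{\ne}\|_{H^N}^2$. Then $|\langle\mathcal F,V\rangle_m|\lesssim\varpi D$.

**A trilinear bound.** For divergence-free arguments, let $\mathcal T_t(f_1,f_2,f_3)=\langle Q_t(f_1,f_2),f_3\rangle_m$. For every permutation $(i,j,j')$ of $(1,2,3)$,

$$|\mathcal T_t(f_1,f_2,f_3)|\lesssim\lambda^{7/2}\|f_i\|_m\big(\|\nabla f_j\|_m\|f_{j'}\|_m+\|f_j\|_m\|\nabla f_{j'}\|_m\big).\tag{5.5}$$

To see this, apply (5.2) and note that each term of $Q_t$ has two arguments, either of which can carry the gradient. For the transport term these are $f_2$ and, by the divergence form, $f_3$. For the other two terms, recall that second components have zero $z$-average. So the second term involves only the modes $l\ne0$ of $f_1$ and $f_3$, and the third involves only those of $f_1$ and $f_2$. Poincaré's inequality in $z$ applies to these modes.

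The same argument gives $\|Q_t(V,V)\|_m\lesssim\lambda^{7/2}\|V\|_mD$.

**The averaged term.** The form $\mathcal T_t$ has period $\pi/|\alpha|$ in $t$. The time average of $O_\pm$ is the $z$-average. So the last two terms of $Q_t$ have zero time average, and the time average of $\mathcal T_t$ satisfies
$$\mathcal T_{av}(V,V,V)=-\sum_\pm\langle\bar V^{\mp,3}\partial_zV^\pm,V^\pm\rangle_m=-\frac12\sum_\pm\big\langle[m^2,\bar V^{\mp,3}\partial_z]V^\pm,V^\pm\big\rangle_{L^2}.$$

For $l\ne0$ and $\omega=\eta-\eta'$, we claim that

$$|l|\,|m(\eta,l)^2-m(\eta',l)^2|\lesssim\lambda^{-3}\frac{m(\omega,0)}{\langle\omega\rangle}\,|(\eta,l)|\,m(\eta,l)\,|(\eta',l)|\,m(\eta',l).\tag{5.6}$$

By symmetry assume $|\eta'|\le|\eta|$. If $|\eta'|\ge|\eta|/2$, the mean value theorem bounds the left side by
$$C\lambda^{-3}|\omega|\,|\eta|^2\,|l|\,|\eta/\lambda|^{2N-3}.$$
If $|\eta'|<|\eta|/2$, then $|\omega|\sim|\eta|$, and the left side is at most
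$$C|l|\,|\eta|\,m(\eta,l)\,\lambda^{-3}|\omega|^2|\omega/\lambda|^{N-3}.$$
Both expressions are bounded by the right side of (5.6).

Since $\langle\omega\rangle^{-1}\in L^2$, Young's inequality, (5.1) and (5.3) give

$$|\mathcal T_{av}(V,V,V)|\lesssim\lambda^{-3}\|V\|_mD^2\lesssim K\epsilon_0\nu D^2.\tag{5.7}$$

**The oscillating term.** By (5.1) and (5.3), $\lambda^{7/2}\|V\|_m\lesssim K\epsilon_0\nu^{1/2}$. We assume $K\epsilon_0\le1$.

Let $V_<$ be the part of $V$ with frequencies $|(\eta,l)|\le\nu^{-1/2}$. Then $\|V-V_<\|_m\le\nu^{1/2}D$. Apply (5.5) with $f_i=V-V_<$. It shows that replacing $V$ by $V_<$ in $(\mathcal T_t-\mathcal T_{av})(V,V,V)$ produces an error $O(K\epsilon_0\nu D^2)$.

The form $\mathcal K_t=\int_0^t(\mathcal T_s-\mathcal T_{av})\,ds$ is periodic in $t$, so it also satisfies (5.5). By (5.4),
$$\|\partial_tV_<\|_m\lesssim\nu^{1/2}D+\nu^{-1/2}\varpi.$$
Using (5.5) with $f_i=\partial_tV_<$, we obtain
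$$\Big|(\mathcal T_t-\mathcal T_{av})(V_<,V_<,V_<)-\frac d{dt}\mathcal K_t(V_<,V_<,V_<)\Big|\lesssim K\epsilon_0(\nu D^2+\varpi D).$$
Moreover,
$$|\mathcal K_t(V_<,V_<,V_<)|\lesssim\lambda^{7/2}\nu^{-1/2}\|V\|_m^3\lesssim K\epsilon_0\|V\|_m^2.$$

For small $K\epsilon_0$, the energy $\mathcal E_0=\frac12\|V\|_m^2-\mathcal K_t(V_<,V_<,V_<)$ is therefore comparable to $\|V\|_m^2$. Combining the last estimates with (5.7),

$$\frac d{dt}\mathcal E_0+\frac\nu2D^2\le C\nu^{-1}\varpi^2.\tag{5.8}$$

By (5.3), the time integral of the right side is $\lesssim K^4T^{-4}\epsilon^4\le\epsilon^2$ if $K^2\epsilon_0\le1$. Hence $\|W_0\|_m\lesssim\epsilon$, with a constant independent of $K$.

### 5.2. The nonzero modes

In cases (a) and (b), set $k_*=\Xi=1$. In case (c), set $k_*=\lambda$ and $\Xi=\lambda^d$. Define
$$\chi(t,k,\eta)=\int_{-\infty}^{t-\eta/k}\mathbf 1_{|s|\le2T}\frac{|s|}{1+s^2}\,ds\quad(|k|\ge k_*),\qquad\chi=0\quad(|k|<k_*).$$
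The function $\chi$ is nondecreasing in $t$, and

$$1\le e^\chi\le5T^2,\qquad e^{|\chi(t,k,\eta)-\chi(t,k,\eta')|}\lesssim\langle(\eta-\eta')/k_*\rangle^2.\tag{5.9}$$

With $s=t-\eta/k$, we have $|\beta|\le|s|/(1+s^2)$. For $|s|>2T$, this is at most $\nu r^2/8$. Lemma 3 therefore gives, for all $k\ne0$,
$$\|\Phi(t,\tau)\|\lesssim\Xi\,e^{\chi(t)-\chi(\tau)}E(t,\tau)^{-1/4}.$$
For resonant frequencies with $|k|<k_*$, we used (2.3) and (1.2).

Let $A=e^{-\chi}\langle\xi/T^2\rangle^N$. By (3.1),

$$A(t)E^2\|\Phi(t,\tau)\|\,r(\tau)\lesssim\Xi\,\frac{e^{-3(t-\tau)/T}}{\sqrt{\nu(t-\tau)}}A(\tau).\tag{5.10}$$

The divergence form of the nonlinearity gives
$$|F_{\ne}|\lesssim r\,\big(|W_0|*|W_{\ne}|+|W_{\ne}|*|W_{\ne}|\big),$$
where the convolutions, and the $L^p$ norms below, are in frequency.

For $\xi_0=(0,\eta_0,l_0)$, (5.9) yields
$$A(\xi+\xi_0)\lesssim\langle\eta_0/k_*\rangle^2A(\xi)+T^{-2N}|\xi_0|^N.$$
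Also $\|W_{\ne}\|_{L^1}\lesssim T^5\|AW_{\ne}\|_{L^2}$ and $\|W_0\|_{H^N}\lesssim\lambda^NK\epsilon$. With (5.2), we get
$$\|A(|W_0|*|W_{\ne}|)\|_{L^2}\lesssim K\epsilon\big(\lambda^{5/2}k_*^{-2}+T^{5-2N}\lambda^N\big)\|AW_{\ne}\|_{L^2}.$$
By (5.1) and $N>7/2$, we have $T^{5-2N}\lambda^N\le1\le\lambda^{5/2}k_*^{-2}$.

For the other convolution, (5.9) and (5.3) give
$$\|A(|W_{\ne}|*|W_{\ne}|)\|_{L^2}\lesssim T^2\|W_{\ne}\|_{H^N}\|AW_{\ne}\|_{L^2}\le K\epsilon\|AW_{\ne}\|_{L^2}.$$

Let $Y=\sup_{[t_*,t_2]}e^{2t/T}\|AW_{\ne}\|_{L^2}$. Apply Duhamel's formula from $t_*$, using (4.11), (5.10) and $\int_0^\infty(\nu s)^{-1/2}e^{-s/T}ds\lesssim T^2$. This gives
$$Y\lesssim\Xi T\epsilon+K\big(\Xi T^2\lambda^{5/2}k_*^{-2}\epsilon\big)Y.$$
By (5.1), the bracket is at most

* $\epsilon_0T^{-1/12}$ in case (a);
* $\epsilon_0T^{-1}$ in case (b);
* $\epsilon_0T^{-1+(d+7/2)/(3d+2)}$ in case (c).

Each of these is at most $\epsilon_0$. So $Y\lesssim\Xi T\epsilon\le T^2\epsilon$ when $K\epsilon_0$ is small. Since $t/T\ge T^{1/2}$,
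$$\|W_{\ne}(t)\|_{H^N}\lesssim T^{2N+4}\epsilon e^{-2t/T}\lesssim T^{-2}\epsilon e^{-t/T},$$
with a constant independent of $K$.

### 5.3. End of the proof of Theorem 1

Choose $K$ large, and then $\epsilon_0$ small. By continuity the solution is global, and (5.3) holds for all $t\ge t_*$. Together with §4.3, this proves all the stated estimates.

It remains to show that $W_0\to0$. Here $\nu$ is fixed. By (5.8), $D\in L^2(t_*,\infty)$. The $z$-average of $Q_t(V,V)$ involves only modes with $l\ne0$ in both factors, so its $L^2$ norm is $O(\lambda^{7/2}D^2)$. Thus $\bar V$ solves the heat equation on $\mathbb R$ with forcing in $L^1_tL^2$, and so $\|\bar V\|_{L^2}\to0$.

Since $\|V\|_m\lesssim\|\bar V\|_{L^2}+D$, the energy $\mathcal E_0$ tends to zero along a sequence of times tending to infinity. Integrating (5.8) from those times gives $\mathcal E_0\to0$. Hence $\|W_0\|_{H^N}\to0$. ∎

## 6. Proof of Proposition 2

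Take real functions $0\ne\phi\in C_c^\infty(-1,1)$ and $f\in C_c^\infty(\mathbb R)$, with $f'=1$ on $[-1,1]$. Set
$$u_*=(\phi(y)\cos z,\,0,\,f(y)),\qquad b_*=(\phi(y)\cos z,\,0,\,0).$$
Let $f_t=e^{\nu t\partial_y^2}f$. The solution with data $\epsilon(u_*,b_*)$ is
$$u^1=b^1=\epsilon\operatorname{Re}\big(e^{i(z+\alpha t)}\vartheta(t,y)\big),\qquad u^3=\epsilon f_t,\qquad u^2=b^2=b^3=0,$$
where
$$\partial_t\vartheta+i\epsilon f_t\vartheta=\nu(\partial_y^2-1)\vartheta,\qquad\vartheta(0)=\phi.$$
This evolution is a contraction in $L^2$. With $\Psi=\epsilon\int_0^tf_s\,ds$, Duhamel's formula therefore gives
$$\|\vartheta-e^{-i\Psi}\phi\|_{L^2}\lesssim\nu t\langle\epsilon t\rangle^2.$$

Let $\lambda_1=(\epsilon/\nu)^{1/3}$ and $t=c_1\lambda_1/\epsilon$. The right side equals $c_1\lambda_1^{-2}+c_1^3$. Fix $c_1$ small and take $\lambda_1$ large. Then
$$\Big|\int\vartheta e^{i\Psi}\phi\,dy\Big|\ge\frac12\|\phi\|_{L^2}^2.$$
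Since $\nu t$ is small, $\partial_y\Psi\ge\epsilon t/2$ on $[-1,1]$. Also $|\partial_y^2\Psi|\lesssim\epsilon t$. One integration by parts bounds the same integral by $C\|\vartheta\|_{H^1}/(\epsilon t)$. Hence $\|\vartheta\|_{H^1}\gtrsim\lambda_1$.

As $\|\vartheta\|_{L^2}\le\|\phi\|_{L^2}$, interpolation gives $\|\vartheta\|_{H^s}\gtrsim_s\lambda_1^s$ for every $s\ge1$. ∎
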